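\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\PG}{\mathbb P_G}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\Y}{\mathcal Y}
\newcommand{\LL}{\mathcal L}
\newcommand{\mm}{\mathsf m}
\newcommand{\dd}{\mathsf d}
\newcommand{\rr}{\mathsf r}
\newcommand{\eps}{\epsilon}

\title{Random losses of the Karp--Sipser algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Karp--Sipser algorithm builds a matching greedily, giving priority to leaves. On the random graph $G(n,c/n)$ with $c>e$, its output falls short of a maximum matching by an amount whose mean was known to be $n^{1/5}$ up to powers of $\log n$. We prove that this loss, divided by $n^{1/5}$, converges in law and with all moments to an explicit functional of a reflected Brownian motion with drift. We also find the limit law of the size of the Karp--Sipser core throughout the critical window $c=e+O(n^{-2/5})$.
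\end{abstract}

\section{Introduction}

A matching in a graph can be built by picking an edge, deleting its endpoints and repeating. An edge attached to a leaf belongs to some maximum matching, so nothing is lost by picking it. The algorithm of Karp and Sipser \cite{KS} picks such an edge whenever there is one, and a random edge otherwise. The graph that is left when the leaves first run out is called the core.

Karp and Sipser proved that on the Erd\H os--R\'enyi graph $G(n,c/n)$ the algorithm loses only $o(n)$ edges with respect to the optimum, and that the core has linear size exactly when $c>e$. Aronson, Frieze and Pittel \cite{AFP} showed that for $c<e$ there is no loss with high probability, and that for $c>e$ the expected loss lies between $n^{1/5}(\log n)^{-C}$ and $n^{1/5}(\log n)^{C}$. The exponent $1/5$ had appeared earlier, again with a logarithmic gap, in the work of Frieze, Radcliffe and Suen \cite{FRS} on a related algorithm for cubic graphs. These papers leave open the exact order of the loss, and whether it is concentrated. To our knowledge neither question has been answered since.

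The transition at $c=e$ was studied numerically by Bauer and Golinelli \cite{BG}. Budzinski, Contat and Curien \cite{BCC}, for a configuration model with degrees at most three, and then Budzinski and Contat \cite{BC}, for $G(n,e/n)$, proved that the critical core has order $n^{3/5}$. They described its law through the first time at which a Brownian motion meets the curve $t^{-2}$.

We prove that for every $c>e$ the loss has order exactly $n^{1/5}$ and remains random on that scale. Its limit law depends on $c$ only through an explicit factor. The limit is built from the same curve $t^{-2}$, with the Brownian motion reflected rather than stopped. The proof also extends the limit theorem of \cite{BC} for the size of the core from the point $c=e$ to the whole critical window.

The method comes from Carinci's work \cite{Ca} on hysteresis in the mean-field Ising model. There a slowly driven Markov chain follows a stable deterministic branch until the restoring force degenerates. In a short critical region the noise then balances the drift. Martingale arguments give a diffusion limit in that region, and the diffusion forgets the point at which it entered, so its law alone decides the outcome. In our problem the branch is the state with almost no leaves, and the driving parameter is the density of the remaining graph. The restoring force vanishes at the end of the run, when the graph is nearly a union of cycles. Reflection at zero takes the place of the explosion in \cite{Ca}. To obtain exact transition rates we use the Poisson cloning model and the cut-off line of Kim \cite{Kim}; see also \cite{JL}.

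\section{Definitions and results}\label{sec:def}

{\bf The algorithm.} As long as edges remain, choose a uniform leaf and take its edge, or take a uniform edge if there is no leaf. Add this edge to the matching and delete its endpoints. The first phase ends the first time there is no leaf. The core $\K_n$ is the graph left at that time, without its isolated vertices.

For the input $G(n,c/n)$, let $R_n$ be the size of a maximum matching minus the size of the output. Let $U_n$ be the number of vertices of $\K_n$ that the output does not cover. The first phase is optimal, so
\begin{equation}\label{RU}
0\le 2R_n=U_n-\mathrm{def}(\K_n),
\end{equation}
where $\mathrm{def}$ is the number of vertices missed by a maximum matching.

We use two known facts for fixed $c>e$. First, given its vertex set and its number of edges, $\K_n$ is uniform among graphs of minimum degree at least two; it has order $n$ vertices, and its average degree tends in probability to a constant larger than two \cite{KS,AFP}. Second, in such a uniform graph the number of isolated odd cycles is tight, and with high probability $\mathrm{def}$ exceeds this number by at most one \cite{FP}. Hence
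\begin{equation}\label{FP}
\mathrm{def}(\K_n)\ \text{ is tight for fixed } c>e.
\end{equation}

\medskip
{\bf The exploration process.} Give each of the $n$ vertices an independent rate one Poisson process on $(0,c)$. Its points are the half-edges of the vertex. A level $z$ moves down from $c$ to $0$ and plays the role of time. We run the algorithm and pair the half-edges simultaneously.

A vertex that has not been removed is \emph{heavy} if it has at least two unpaired half-edges, and a \emph{leaf} if it has one. The unpaired half-edges of removed vertices are kept in a \emph{stack}. At most one half-edge is \emph{waiting}. Its position is ignored, and it is paired with the next unpaired half-edge met by the level. There are three modes.
\begin{itemize}
\item[$\mm$:] The waiting half-edge belongs to the next edge of the matching. The vertex of its partner is removed, and its other half-edges go to the stack.
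\item[$\dd$:] The waiting half-edge comes from the stack. The edge that it forms is deleted.
\item[$\rr$:] No half-edge is waiting. The next half-edge met starts to wait, in mode $\mm$. Its vertex is removed, and its other half-edges go to the stack.
\end{itemize}
After each pairing we pass to mode $\dd$ if the stack is not empty. If it is empty, one step of the algorithm is complete. Then, as at the start, we pass to mode $\mm$ with the half-edge of a uniform leaf, or to mode $\rr$ if there is no leaf. We call $\PP$ the law of this process.

The next half-edge met is always uniform among the eligible ones. So, if the total number $H$ of half-edges is even, the pairing is uniform. Given that $H=2m$ and that the resulting multigraph is simple, it is a uniform graph with $m$ edges, and we have run the algorithm on it. Let $\PG$ be the mixture of these conditional laws, with $m$ binomial of parameters $\binom n2$ and $c/n$. Under $\PG$ the process is the algorithm on $G(n,c/n)$.

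Let $v$, $X$ and $S$ be the numbers of heavy vertices, of leaves and of half-edges in the stack. The waiting half-edge is counted in $X$ in mode $\mm$, and in $S$ in mode $\dd$. Put $f(z)=e^z-1-z$ and
\[
a=\frac{v}{nf(z)},\qquad y=\frac X{nz^2},\qquad s=\frac S{nz^2}.
\]
The $\sigma$-field $\F_z$ records the run down to level $z$. It tells which vertices are heavy, but not their degrees. Given $\F_z$, under $\PP$, the heavy vertices carry independent Poisson processes on $(0,z)$ conditioned to have at least two points. The other eligible half-edges are independent and uniform on $(0,z)$. The rates per unit decrease of $z$ are therefore exactly as follows.
\begin{center}
\begin{tabular}{clcc}
mode & half-edge met & rate & $(\Delta v,\Delta X,\Delta S)$\\ \hline
$\mm$ & heavy, with $j\ge1$ others & $naz^j/j!$ & $(-1,-1,j)$\\
$\mm$ & leaf & $(X-1)/z$ & $(0,-2,0)$\\
$\mm$ & stack & $S/z$ & $(0,-1,-1)$\\
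$\dd$ & heavy, with one other & $naz$ & $(-1,1,-1)$\\
$\dd$ & heavy, with at least two others & $naf(z)$ & $(0,0,-1)$\\
$\dd$ & leaf & $X/z$ & $(0,-1,-1)$\\
$\dd$ & stack & $(S-1)/z$ & $(0,0,-2)$\\
$\rr$ & heavy, with $j\ge1$ others & $naz^j/j!$ & $(-1,1,j)$
\end{tabular}
\end{center}
The first phase ends at the level $z_\K$ where mode $\rr$ is first entered, and $|\K_n|=v(z_\K)$. A vertex is lost exactly when a leaf is met in mode $\dd$. Thus $U_n$ is the number of these transitions below $z_\K$.

\medskip
{\bf The macroscopic dynamics.} Let
\[
\phi(z)=\frac{e^z-1}z,\qquad \psi(z)=\frac{\phi(z)^2-e^z}z,\qquad Q=y+a\phi+ae^z,
\]
\begin{equation}\label{coef}
\alpha(z,a,y)=\frac{a^2e^z}Q,\qquad b(z,a,y)=\frac aQ\,(y\phi'-a\psi).
\end{equation}
These functions are smooth for $a>0$ and $y,z\ge0$, including at $z=0$. Since $\phi=e^{z/2}\sinh(z/2)/(z/2)$, we have $\psi>0$ for $z>0$, and $\psi=z/12+O(z^2)$.

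For a path $\zeta$ on $(0,c]$, its reflection at zero is
\[
\Gamma\zeta(z)=\zeta(z)-\min\Big\{0,\inf_{z'\ge z}\zeta(z')\Big\}.
\]
The process $(a,y)$ will follow the solution of
\begin{equation}\label{fluid}
\bar a(z)=e^{-c}+\int_z^c\alpha(u,\bar a,\bar y)\,du,\qquad
\bar\zeta(z)=\frac{e^{-c}}c+\int_z^c b(u,\bar a,\bar y)\,du,\qquad \bar y=\Gamma\bar\zeta .
\end{equation}
Define $\varrho(z)=\phi^{-1}\exp(e^z/\phi)$. With $u=z/2$ one has $\log\varrho=u\coth u-\log(\sinh u/u)$, whose derivative in $u$ is $1/u-u/\sinh^2u>0$. So $\varrho$ increases from $e$ to $\infty$, and $\log\varrho=1+z^2/24+O(z^4)$. For $c\le e$ set $z_c=0$. For $c>e$ let $z_c$ solve $\varrho(z_c)=c$, and set
\begin{equation}\label{ac}
a_c=\frac{z_c}{c\,(e^{z_c}-1)}\exp\int_0^{z_c}\frac{ze^z}{ze^z+e^z-1}\,dz .
\end{equation}

\medskip
{\bf The limit process.} Let $W$ be a standard Brownian motion and $\xi(t)=t^{-2}+W(t)$, $t>0$. For $\lambda\in(-\infty,+\infty]$ define
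\[
\Y_\lambda(t)=\xi(t)-\min\Big\{\lambda,\min_{u\le t}\xi(u)\Big\},\qquad
T_\lambda=\inf\{t>0:\xi(t)\le\lambda\},
\]
\[
\I_\lambda=\int_{T_\lambda}^\infty t^{-3}\,\Y_\lambda(t)\,dt .
\]
For finite $\lambda$, $0<T_\lambda<\infty$ almost surely. For $\lambda=\infty$ we have $T_\infty=0$, and $\Y_\infty$ is the height of $\xi$ above its running minimum.

\medskip
{\bf The main theorem.}

\begin{thm}[Main theorem]\label{main}
Fix $c>e$. As $n\to\infty$,
\[
\frac{R_n}{n^{1/5}}\ \longrightarrow\ \Big(\frac{27a_c}4\Big)^{1/5}\int_0^\infty\Big(\xi(t)-\min_{u\le t}\xi(u)\Big)\frac{dt}{t^3}
\]
in law and with all moments. The limit is almost surely positive and is not constant. In particular $n^{-1/5}\E R_n$ tends to a finite positive constant.
\end{thm}

\begin{thm}\label{window}
Let $\theta=(1152e/n)^{1/5}$ and $c=e(1+\lambda\theta^2/24)+o(\theta^2)$, with $\lambda\in\mathbb R$. Then, in law,
\[
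\Big(\frac{\theta^3}{576}\,|\K_n|,\ \frac{\theta}{12}\,U_n\Big)\ \longrightarrow\ \big(T_\lambda^{-2},\ \I_\lambda\big).
\]
\end{thm}

For $c=e$, the convergence of the first coordinate is due to \cite{BC}. The bound \eqref{FP} is not available inside the window, so there we determine $U_n$ but not $R_n$.

\section{Outline of proof}\label{sec:outline}

We treat the two theorems together. In case (A), $c>e$ is fixed, $a_*=a_c$ and $\lambda=\infty$. In case (B), $c$ is as in Theorem \ref{window} and $a_*=1/e$. In both cases we put
\begin{equation}\label{scal}
\theta=\Big(\frac{1152}{a_*n}\Big)^{1/5},\qquad \kappa=\frac{a_*\theta^2}{48},\qquad\text{so that}\qquad
\kappa^2=\frac{a_*}{2n\theta},\quad n\kappa\theta^2=\frac{24}\theta .
\end{equation}

{\bf Scalings.} We first explain \eqref{scal} heuristically. For small $z$ the variable $y$ has drift about $-a_*z/24$ and variance about $a_*/(2nz^2)$ per unit level, and it is reflected at zero. Over levels of order $z$, the drift contributes $z^2$ and the noise contributes $(nz)^{-1/2}$. These balance at $z\asymp n^{-1/5}$. With $z=\theta/t$, the unreflected motion of $y/\kappa$ becomes $t^{-2}+W(t)$, up to an additive constant. Vertices are lost at rate $X/z=nzy$ in mode $\dd$, which occupies half of the time. This leads to $U_n\approx(12/\theta)\,\I_\lambda$.

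\medskip
{\bf The four steps.} Throughout,
\[
L=\log n,\qquad \omega=n^{1/100},\qquad z_*=n^{-9/20},\qquad g(z)=z+\frac{\omega}{nz^2}.
\]
Note that $g\ge(\omega/n)^{1/3}\gg\theta^2$. An event is \emph{negligible} if its probability is $O(n^{-k})$ for every $k$. The constants $C,\delta>0$ do not depend on $n$ or $z$, and $n$ is large. Norms $\|\cdot\|_p$ and martingales refer to $\PP$ unless stated otherwise.

Let $\ell(z)$ be the sum of $2/(nu^2)$ over the levels $u\ge z$ at which a transition out of mode $\rr$ occurs. It is the push that keeps $y$ nonnegative. Put $\zeta=y-\ell$. Right after each jump of $\ell$ we have $X=1$, so Lemma \ref{refl} gives
\begin{equation}\label{yGamma}
0\le y-\Gamma\zeta\le \frac1{nz^2}.
\end{equation}
In Section \ref{sec:mart} we construct a martingale $M$ that carries the noise of $\zeta$. In Section \ref{sec:track} we prove that the process follows \eqref{fluid}.

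\begin{prop}\label{track}
There is an event $\G$ with negligible complement on which, for all $z\in[z_*,c]$,
\begin{equation}\label{tr1}
|a-\bar a|\le\frac{C\omega}{\sqrt n\,z},\qquad |y-\bar y|\le\omega^{-1/5}g(z),
\end{equation}
\begin{equation}\label{tr2}
\zeta=\bar\zeta+M+O\Big(\frac\omega{\sqrt n}+\frac L{nz^2}\Big).
\end{equation}
\end{prop}

For $\eps\in(0,1)$, let $U_n^\eps$ be the number of lost vertices counted by $U_n$ at levels in $[\eps\theta,\theta/\eps]$. Section \ref{sec:outside} shows that the other levels contribute little.

\begin{prop}\label{outside}
For every $p\ge2$,
\[
\limsup_{n\to\infty}\theta\|U_n\|_p\le C_p,\qquad \limsup_{n\to\infty}\theta\|U_n-U_n^\eps\|_p\le C_p\,\eps .
\]
\end{prop}

Set $W_n(t)=\kappa^{-1}M(\theta/t)$, with $M=0$ above level $c$. The last two steps are proved in Section \ref{sec:crit}.

\begin{prop}\label{noise}
Outside an event that is negligible for $\PG$, the density of $\PG$ with respect to $\PP$ is bounded in $L^{3/2}(\PP)$. Under $\PG$, $W_n$ converges in law to $W$, locally uniformly on $[0,\infty)$.
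\end{prop}

\begin{prop}\label{crit}
Under $\PG$, for every $\eps\in(0,1)$,
\[
\Big(\frac\theta{z_\K},\ \frac\theta{12}U^\eps_n\Big)\ \longrightarrow\ \Big(T_\lambda,\ \int_\eps^{1/\eps}\one_{t>T_\lambda}\,t^{-3}\Y_\lambda(t)\,dt\Big)\qquad\text{in law.}
\]
\end{prop}

\section{Martingales of the exploration}\label{sec:mart}

The drift of $y$ depends on the mode, which changes very quickly. We remove this dependence by adding a multiple of the size of the stack.

Fix a constant $B$, to be chosen in Section \ref{sec:track}. Let $\tau$ be the first level at which $z=z_*$, or $a\notin[e^{-c}/2,2]$, or $y>Bg(z)$, or a transition with $j>L$ occurs. Let $\G_0$ be the event that no vertex has more than $L$ half-edges. Its complement is negligible. Before $\tau$ we have $S\le2L$, and $(z,a,y)$ stays in a compact set on which $\alpha$ and $b$ are smooth. On that set
\begin{equation}\label{bexp}
b=-\frac{az}{24}+O(z^2+y),\qquad b\le Cy-2\delta z .
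\end{equation}

\begin{lemma}\label{mart}
There are martingales $M,M',M''$, equal to zero at level $c$ and stopped at $\tau$, such that on $\G_0$, for $\tau\le z\le c$,
\begin{align}
\zeta(z)&=y(c)+\int_z^c b(u,a,y)\,du+M(z)+O\big(L/(nz^2)\big),\label{dec1}\\
a(z)&=a(c)+\int_z^c\alpha(u,a,y)\,du+M'(z)+O\big(L/(nz^2)\big),\label{dec2}\\
a(z)&=a(c)+\int_z^c a\one_\dd\,du+M''(z)+O\big(L/(nz^2)\big).\label{dec3}
\end{align}
Their jumps at level $z$ are $O(L/(nz^2))$. The predictable brackets of $M'$ and $M''$ at level $z$ are $O(L^2/(nz^2))$. Before $\tau$,
\begin{equation}\label{qv}
\frac{d\langle M\rangle}{|dz|}=\frac a{2nz^2}+O\Big(\frac1{nz}+\frac y{nz^3}+\frac L{n^2z^5}\Big)\le C\Big(\frac1{nz^2}+\frac{\omega}{n^2z^5}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\LL$ be the generator in the direction of decreasing $z$. It includes the term $-\partial_z$ at fixed $(v,X,S)$. We leave out the transitions with $j>L$, both from the jumps and from the compensators. They do not occur on $\G_0$, and their contribution to the drifts is smaller than any power of $n$.

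A transition out of mode $\rr$ changes $\zeta$, $a$ and $s$ exactly as the first line of the table does, because $\ell$ absorbs the difference $2$ in $\Delta X$. The table then gives, up to errors $O(L/(nz^3))$,
\[
\begin{array}{c|ccc}
\text{mode} & \LL\zeta & \LL a & \LL s\\ \hline
\mm,\ \rr & -a\phi/z & 0 & ae^z/z\\
\dd & (a+y)/z & a & -(a\phi+y)/z
\end{array}
\]
The middle column gives \eqref{dec3}. Now put
\[
\gamma_1=\frac{y+a+a\phi}Q=1-\frac{a(e^z-1)}Q,\qquad \gamma_2=\frac{az}Q .
\]
Using $\phi'=(e^z-\phi)/z$, we find in each of the two rows that
\[
\LL\zeta+\gamma_1\LL s=b,\qquad \LL a+\gamma_2\LL s=\alpha ,
\]
with the same errors.

Before $\tau$ the total jump rate is $O(nz)$. A jump changes $a$ and $y$ by $O(1/(nz^2))$, and between jumps they move at speed $O(1/z)$. Hence $\LL\gamma_i=O(1/z)$. Since $s$ and its jumps are $O(L/(nz^2))$, the product rule gives $\LL(\gamma_is)=\gamma_i\LL s+O(L/(nz^3))$. Dynkin's formula for $\zeta+\gamma_1s$ and $a+\gamma_2s$ now yields \eqref{dec1} and \eqref{dec2}. The bounds on the jumps and on $\langle M'\rangle$, $\langle M''\rangle$ follow from the same estimates.

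It remains to prove \eqref{qv}. Up to $O(L/(nz^2))$, the jump $nz^2\Delta M$ takes the following values.
\begin{itemize}
\item In modes $\mm$ and $\rr$ it is $j-1+O(jz)$, at rate $naz^j/j!$.
\item In mode $\dd$ it is $O(z)$ at rate $naz$, and $-1+O(z)$ at rate $naf(z)$.
\item When a leaf or the stack is met it is $O(1)$, at rate $O(nzy+L/z)$.
\end{itemize}
In every mode the sum of rate times squared jump is $naz^2/2+O(nz^3+nzy+L/z)$. Dividing by $n^2z^4$ gives the equality in \eqref{qv}. The inequality follows from $y\le Bg(z)$.
\end{proof}

By \eqref{BR}, for every $p\ge2$ and $z\ge z_*$,
\begin{equation}\label{Mp}
\Big\|\sup_{z'\ge z}|M(z')|\Big\|_p\le C_p\Big(\frac1{\sqrt{nz}}+\frac{\sqrt\omega}{nz^2}\Big),\qquad
\Big\|\sup_{z'\ge z}\big(|M'|+|M''|\big)(z')\Big\|_p\le\frac{C_pL}{\sqrt n\,z}.
\end{equation}

\section{Tracking the macroscopic dynamics}\label{sec:track}

We start by solving \eqref{fluid}. The explicit solution for the first phase goes back to \cite{KS,AFP}.

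\begin{lemma}\label{det}
Equation \eqref{fluid} has a solution with the following properties.
\begin{itemize}
\item[(i)] $e^{-c}\le\bar a\le1$, and $\bar a(z)\to a_*$ as $z\to0$ and $n\to\infty$.
\item[(ii)] In case (A), $\bar y>0$ on $(z_c,c]$, while $\bar y=0$ and $\bar\zeta<0$ on $[0,z_c)$. In case (B), $\bar y\le C(z^2+\theta^2)$, and $\bar y$ is bounded away from zero on $[z_0,c]$ for each fixed $z_0>0$.
\item[(iii)] $\lambda_n:=-\bar\zeta(0)/\kappa\to\lambda$, and $\kappa^{-1}\big(\bar\zeta(\theta/t)-\bar\zeta(0)\big)\to t^{-2}$ locally uniformly on $(0,\infty)$.
\item[(iv)] $\bar\zeta(z)-\bar\zeta(0)\ge\delta z^2$ for $\theta\le z\le c$.
\end{itemize}
\end{lemma}

\begin{proof}
For $z\ge z_c$ define $\bar a$ and $\bar y=\bar\zeta$ by
\[
\log\bar a+c\bar ae^z=0,\qquad \bar y=1/c-\bar a\phi .
\]
The values at $z=c$ are those required by \eqref{fluid}. Here $Q=1/c+\bar ae^z$, and implicit differentiation gives $-\bar a'=\alpha$. The identity $\psi+\phi'(\phi+e^z)=\phi e^z$ gives $b=a\phi'-\phi\alpha$, so $-\bar y'=b$. The two defining relations also imply
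\begin{equation}\label{rel}
\log\frac{\varrho(z)}c=-\log(1-c\bar y)+\frac{e^z}\phi\,c\bar y .
\end{equation}
So $\bar y$ has the sign of $\varrho(z)-c$. In particular $z_c<c$, and for $c>e$ we have $\bar y(z_c)=0$ and $\bar a(z_c)=1/(c\phi(z_c))$.

For $z<z_c$ take $\bar y=0$ and solve $-\bar a'=\bar ae^z/(\phi+e^z)$. Then $\bar a(0)=a_c$. Since $b(z,a,0)<0$, the path $\bar\zeta$ decreases strictly as $z$ decreases, so $\Gamma\bar\zeta=0$ there. This solves \eqref{fluid}.

Part (i) follows from $0\le\alpha\le a$ and from $\bar a(0)\to1/e$ as $c\to e$. Part (ii) follows from \eqref{rel} and the expansion of $\varrho$.

By (ii) and \eqref{bexp},
\begin{equation}\label{zexp}
\bar\zeta(z)-\bar\zeta(0)=\frac{\bar a(0)\,z^2}{48}+O(z^3+z\theta^2).
\end{equation}
This gives the second claim of (iii), and (iv) for $z$ below a small constant. For larger $z$, (iv) follows from (ii) and the monotonicity of $\bar\zeta$ below $z_c$.

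Finally we compute the limit of $\lambda_n$. In case (A), $\bar\zeta(0)$ is a negative constant, so $\lambda_n\to\infty$. In case (B), $\log(c/e)=\lambda\theta^2/24+o(\theta^2)$. If $c\le e$, then \eqref{rel} at $z=0$ gives $\bar\zeta(0)=-\lambda\theta^2/(48e)+o(\theta^2)$. If $c>e$, then $z_c^2=\lambda\theta^2+o(\theta^2)$, and \eqref{zexp} at $z=z_c$ gives the same formula.
\end{proof}

By (ii) we can choose $B$ so that $\bar y\le(B-1)g$ on $(0,c]$.

\begin{proof}[Proof of Proposition \ref{track}]
For $z\ge z_*$ we have $2(nz)^{-1/2}\le\omega^{-1/2}g(z)$ and $\sqrt n\,z\ge\omega^5$. Apply Markov's inequality to \eqref{Mp} at dyadic levels, with $p$ large, and Hoeffding's inequality to the initial state. We obtain an event $\G\subset\G_0$, with negligible complement, on which
\[
|a(c)-\bar a(c)|+|y(c)-\bar y(c)|\le\frac{\omega^{1/4}}{\sqrt n}
\]
and, for all $z\ge z_*$,
\begin{equation}\label{Mhp}
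\sup_{z'\ge z}|M(z')|\le C\omega^{-1/4}g(z),\qquad
\sup_{z'\ge z}\big(|M|+|M'|+|M''|\big)(z')\le\frac{C\omega^{1/4}}{\sqrt n\,z}.
\end{equation}

Work on $\G$, with $z\ge\tau$, and set $h(z)=\sup_{z'\ge z}(|a-\bar a|+|y-\bar y|)(z')$. Subtract \eqref{fluid} from \eqref{dec1} and \eqref{dec2}. The functions $\alpha$ and $b$ are Lipschitz, and so is $\Gamma$ by Lemma \ref{refl}. With \eqref{yGamma} this gives
\[
h(z)\le C\int_z^ch(u)\,du+\frac{C\omega^{1/4}}{\sqrt n\,z}.
\]
By Gronwall's lemma, $\int_z^ch\le C\omega^{1/4}L/\sqrt n\le\omega/\sqrt n$. This proves the first bound in \eqref{tr1}. Inserted in \eqref{dec1}, it also proves \eqref{tr2}.

Next, \eqref{tr2}, \eqref{yGamma} and the first bound in \eqref{Mhp} give
\[
|y-\bar y|\le C\Big(\omega^{-1/4}g(z)+\frac\omega{\sqrt n}+\frac L{nz^2}\Big)\le\omega^{-1/5}g(z).
\]
These estimates hold at $z=\tau$ too. They show that $a(\tau)$ lies in the interior of $[e^{-c}/2,2]$ and that $y(\tau)<Bg(\tau)$. Hence $\tau=z_*$ on $\G$.
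\end{proof}

We record a consequence. Since $y(z_\K)=0$, \eqref{tr1} and Lemma \ref{det}(ii) give $z_\K\le z_c+o(1)$ on $\G$. In case (A), \eqref{tr2} shows that $\zeta$ is negative at any fixed level in $(0,z_c)$. This forces $\ell>0$ there, so $z_\K=z_c+o(1)$. In both cases, uniformly on $\G$,
\begin{equation}\label{small}
y(z)=o(g(z))\qquad\text{for } z_*\le z\le z_\K .
\end{equation}

\section{Losses outside the critical region}\label{sec:outside}

\begin{lemma}\label{leaves}
For every $p\ge2$ and $z\in[z_*,c]$,
\[
\big\|X(z)\,\one_{z\le z_\K}\one_\G\big\|_p\le C_p\Big(\min\big\{1/z,\sqrt{nz^3}\big\}+\omega\Big).
\]
\end{lemma}

\begin{proof}
On $\G$, \eqref{bexp} and \eqref{small} give $b\le-\delta u+\omega/(nu^2)$ at all levels $u\in[z_*,z_\K]$. Let $z\le z_\K$, and apply \eqref{dec1} from the last level before $z$ at which $X=0$. On this stretch $\ell$ jumps at most once. Therefore
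\[
y(z)\le Z+\frac{C\omega}{nz^2},\qquad Z=\sup_{z'\ge z}\big\{M(z)-M(z')-\delta z(z'-z)\big\}.
\]
By \eqref{Mp}, $nz^2\|Z\|_p\le C_p(\sqrt{nz^3}+\omega)$. This is enough if $z\le n^{-3/10}$.

Suppose $z>n^{-3/10}$. Then \eqref{qv} is at most $C/(nz^2)$ at all levels above $z$. Put
\[
\mu=\frac1{nz^3}+\frac L{nz^2},\qquad \Xi_i=\sup_{z\le z'\le z+2^i\mu/z}|M(z)-M(z')|,\quad i\ge0.
\]
By \eqref{BR}, $\|\Xi_i\|_{3p}\le C_p2^{i/2}\mu$. Since $(x-r)_+\le x^3/r^2$ for $x,r>0$,
\[
Z\le\Xi_0+\sum_{i\ge1}\big(\Xi_i-\delta2^{i-1}\mu\big)_+\le\Xi_0+C\sum_{i\ge1}\frac{\Xi_i^3}{4^i\mu^2}.
\]
Hence $\|Z\|_p\le C_p\mu$, that is, $nz^2\|Z\|_p\le C_p(1/z+L)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{outside}]
For a set of levels $J\subset[z_*,c]$, let $N_J$ be the number of lost vertices counted by $U_n$ at levels in $J$. Its compensator is
\begin{equation}\label{comp}
\hat N_J=\int_J\one_{z<z_\K}\one_\dd\,\frac{X(z)}z\,dz .
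\end{equation}
It is always $O(nL)$, so the complement of $\G$ contributes $o(1)$ to its norms. By \eqref{BR}, Minkowski's inequality and Lemma \ref{leaves},
\[
\|N_J\|_p\le C_p\big(1+\|\hat N_J\|_p\big)\le C_p\int_J\min\big\{1/z,\sqrt{nz^3}\big\}\frac{dz}z+C_p\,\omega L .
\]
The integral is $O(1/\theta)$ over all levels. It is $O(\eps/\theta)$ over the levels outside $[\eps\theta,\theta/\eps]$, and $\omega L=o(1/\theta)$.

Below $z_*$ at most $v(z_*)+X(z_*)$ vertices can be lost. On $\G$ this is $O(nz_*^2)=O(n^{1/10})=o(1/\theta)$. Off $\G$ we use $U_n\le n$.
\end{proof}

\section{Limit dynamics in the critical region}\label{sec:crit}

\begin{proof}[Proof of Proposition \ref{noise}]
\emph{Step I: the bracket.} By \eqref{qv} and \eqref{scal}, $\langle W_n\rangle(\eps)\le C\eps$. For $t$ in a compact subset of $(0,\infty)$ and $z=\theta/t$, Proposition \ref{track} and Lemma \ref{det} give $a\to a_*$ and $y/z\to0$ on $\G$. Then \eqref{qv} and $\kappa^2=a_*/(2n\theta)$ show that
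\begin{equation}\label{br}
\langle W_n\rangle(t)\to t\qquad\text{in $\PP$-probability.}
\end{equation}
On bounded time intervals the jumps of $W_n$ are $O(L/(n\theta^4))=o(1)$.

\emph{Step II: the density.} Let $\mathcal T$ be the event $|H-cn|\le n^{3/5}$. Its complement is negligible for $\PG$. Put
\[
\chi=\frac{H-cn}{\sqrt{cn}},\qquad F=e^{\chi^2/4}\one_{\mathcal T},\qquad D=\one_{\mathcal T}\,\frac{d\PG}{d\PP}.
\]
Given $H=2m$, the multigraph consists of $m$ independent uniform ordered pairs of vertices. On $\mathcal T$ it is therefore simple with probability $e^{-c/2-c^2/4}+o(1)$. By Stirling's formula, uniformly on $\mathcal T$, the binomial probability of $m$ divided by $\PP(H=2m)$ is $(\sqrt2+o(1))e^{\chi^2/4}$. Hence
\[
D=(C_*+o(1))\,F\,\one\{H\text{ even, multigraph simple}\},\qquad C_*=\sqrt2\,e^{c/2+c^2/4}.
\]
The same local estimate shows that $\E F^{3/2}$ is bounded. This proves the first claim. In particular, events of vanishing $\PP$-probability have vanishing $\PG$-probability.

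\emph{Step III: the critical region does not affect the density.} Let $z_1=n^{-1/6}$ and $z_2=n^{-1/4}$, so that $z_1\gg\theta\gg z_2$. Let $\sigma_i$ be the first level below $z_i$ at which a step of the algorithm is completed, and set $D_i=\E[D\mid\F_{\sigma_i}]$. We claim that
\begin{equation}\label{D12}
\|D_1-D_2\|_1\to0 .
\end{equation}
On $\G$ a step changes $v$ by $O(L)$, while $v\sim na_*z^2/2$. So $\sigma_i\in[z_i/2,z_i]$. At level $\sigma_i$ we then have $v=o(n)$, $X=o(v)$ and $v\sigma_i\to\infty$.

Given $\F_{\sigma_i}$, the heavy degrees are independent Poisson$(\sigma_i)$ variables conditioned to be at least two. This has three consequences, each with $\PP$-probability tending to one.
\begin{itemize}
\item The conditional variance of $H$ is $O(v)=o(n)$. So $F$ differs by $o(1)$, in probability and hence in $L^1$, from an $\F_{\sigma_i}$-measurable variable.
\item $H$ is even with conditional probability $1/2+o(1)$. Indeed, for one heavy degree $d$ the mean of $(-1)^d$ is $f(-\sigma_i)/f(\sigma_i)\le1-\delta\sigma_i$.
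\item The remaining degrees satisfy $\sum d(d-1)/\sum d\to1$ and $\max d\le L$. Given these degrees, with even sum, the remaining pairing is uniform. By \eqref{simple} it is simple with probability $e^{-3/4}+o(1)$.
\end{itemize}
At the end of a step every revealed edge has a removed endpoint, and no unrevealed edge has one. So the whole multigraph is simple if and only if both parts are. Let $A_i$ be the event that the part revealed by level $\sigma_i$ is simple. We have shown that
\[
D_i=\tfrac12e^{-3/4}C_*\,F\,\one_{A_i}+o(1)\qquad\text{in }L^1(\PP).
\]
Since $A_2\subset A_1$ and $\E D_1=\E D_2$, \eqref{D12} follows.

\emph{Step IV: convergence.} Let $\tilde\PP$ have density $D_1/\E D_1$ with respect to $\PP$. This density is $\F_{\sigma_1}$-measurable and bounded in $L^{3/2}$. So the increments of $M$ after $\sigma_1$ form a $\tilde\PP$-martingale with the same bracket, and \eqref{br} holds in $\tilde\PP$-probability. By \eqref{Mp}, the part of $M$ before $\sigma_1$ is $O(n^{-5/12})=o(\kappa)$ in probability. The martingale central limit theorem (see the Appendix) gives $W_n\to W$ in law under $\tilde\PP$.

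On a bounded time interval, $W_n$ is $\F_{\sigma_2}$-measurable for large $n$. By \eqref{D12}, its laws under $\tilde\PP$ and $\PG$ are at total variation distance $o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
We work under $\PG$, on the event $\G$. For $t\ge\theta/c$ let
\[
\xi_n(t)=\kappa^{-1}\big(\bar\zeta(\theta/t)-\bar\zeta(0)\big)+W_n(t).
\]
For bounded $t$ the errors in \eqref{tr2} and \eqref{yGamma} are $o(\kappa)$. So, uniformly for bounded $t$,
\begin{align}
\kappa^{-1}\zeta(\theta/t)&=\xi_n(t)-\lambda_n+o(1),\label{zlim}\\
\kappa^{-1}y(\theta/t)&=\xi_n(t)-\min\Big\{\lambda_n,\inf_{u\le t}\xi_n(u)\Big\}+o(1).\label{ylim}
\end{align}
By Proposition \ref{noise} and Skorokhod's representation theorem, we may assume that $W_n\to W$ locally uniformly. Lemma \ref{det}(iii) then gives $\xi_n\to\xi$ locally uniformly on $(0,\infty)$. Lemma \ref{det}(iv) gives
\begin{equation}\label{entr}
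\xi_n(u)\ge\delta u^{-2}-\sup_{[0,1]}|W_n|\qquad\text{for } u\le1 .
\end{equation}
Thus very small values of $u$ do not contribute to the infimum in \eqref{ylim}: the process forgets how it entered the critical region. We conclude that
\begin{equation}\label{conv}
\kappa^{-1}y(\theta/t)\to\Y_\lambda(t)\qquad\text{locally uniformly on }(0,\infty).
\end{equation}

We next locate the end of the first phase. In case (A), $z_\K\to z_c$, so $\theta/z_\K\to0=T_\infty$. Consider case (B). For $t<T_\lambda$, \eqref{zlim} and \eqref{entr} show that eventually $y\ge\zeta>0$ down to level $\theta/t$, so the first phase has not ended. On the other hand, $\xi$ almost surely takes values below $\lambda$ immediately after $T_\lambda$. At such times eventually $\zeta<0$, so $\ell>0$ and the first phase has ended. Hence $\theta/z_\K\to T_\lambda$.

It remains to count the lost vertices. Let $J=[\eps\theta,\theta/\eps]$. By Lemma \ref{leaves}, $\|U_n^\eps-\hat N_J\|_2^2=\E\hat N_J=O(1/\theta)$. So $\theta(U_n^\eps-\hat N_J)\to0$ in probability, under $\PP$ and hence under $\PG$. By \eqref{comp} and \eqref{scal},
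\begin{equation}\label{hatN}
\frac\theta{12}\hat N_J=2\int_\eps^{1/\eps}\one_{t>\theta/z_\K}\,\one_\dd(\theta/t)\,\frac{y(\theta/t)}\kappa\,\frac{dt}{t^3}.
\end{equation}
Subtract \eqref{dec2} from \eqref{dec3} and use \eqref{Mhp}. The integral of $a\one_\dd-\alpha$ over any subinterval of $J$ is then $O(\omega/(\sqrt n\,\theta))=o(\theta)$. On $J$ we have $a\to a_*$ and $\alpha\to a_*/2$. Therefore the measures $\one_\dd(\theta/t)\,dt$, whose densities are at most one, converge weakly to $dt/2$ on $[\eps,1/\eps]$. Together with \eqref{conv} and $\theta/z_\K\to T_\lambda$, this identifies the limit of \eqref{hatN}.
\end{proof}

\section{Conclusion of the proof of the main result}

By Proposition \ref{noise} and H\"older's inequality, the bounds of Proposition \ref{outside} hold under $\PG$ as well. On the exceptional event of Proposition \ref{noise} we use $U_n\le n$.

The integrals in Proposition \ref{crit} increase to $\I_\lambda$ as $\eps\to0$. By Fatou's lemma, $\I_\lambda$ has all moments. Letting first $n\to\infty$ and then $\eps\to0$, we obtain
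\begin{equation}\label{final}
\Big(\frac\theta{z_\K},\ \frac\theta{12}U_n\Big)\longrightarrow(T_\lambda,\I_\lambda)\qquad\text{in law under }\PG,
\end{equation}
and all moments of $\theta U_n$ are bounded.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{RU}, \eqref{FP} and \eqref{final}, $\theta R_n/6\to\I_\infty$ in law. Since $0\le R_n\le U_n/2$, all moments converge. Moreover $6/\theta=(27a_cn/4)^{1/5}$.

For each $t>0$ we have $\Y_\infty(t)>0$ almost surely, so $\I_\infty>0$ almost surely. Finally,
\[
\I_\infty\ge\int_1^2t^{-3}\big(\xi(t)-\xi(1)\big)\,dt .
\]
The right side is a nondegenerate Gaussian variable, so $\I_\infty$ is unbounded and cannot be constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{window}]
We have $|\K_n|=n\,a(z_\K)f(z_\K)$. By \eqref{final}, $z_\K$ is of order $\theta$ in probability, so \eqref{tr1} gives $a(z_\K)\to a_*$. Hence
\[
|\K_n|=(1+o(1))\,\frac{na_*\theta^2}2\Big(\frac{z_\K}\theta\Big)^2=(1+o(1))\,\frac{576}{\theta^3}\Big(\frac{z_\K}\theta\Big)^2
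\]
in probability, and the theorem follows from \eqref{final}.
\end{proof}

\appendix
\section{Appendix}

\paragraph{Martingale estimates.} Let $N$ be a martingale started at zero and let $p\ge2$. The Burkholder--Rosenthal inequality \cite{Bu,LLP} states that
\begin{equation}\label{BR}
\big\|\sup|N|\big\|_p\le C_p\Big(\big\|\langle N\rangle_\infty^{1/2}\big\|_p+\big\|\sup|\Delta N|\big\|_p\Big).
\end{equation}
We also use the following form of the martingale central limit theorem \cite[Theorem 7.1.4]{EK}. Suppose the martingales $N_n$ start at zero, have continuous brackets with $\langle N_n\rangle(t)\to t$ in probability for each $t$, and have jumps bounded on each compact interval by constants tending to zero. Then $N_n$ converges in law to a standard Brownian motion.

\paragraph{Simple pairings.} Consider degree sequences with even sum such that $\sum d\to\infty$, $\sum d^2=O(\sum d)$ and $\max d=o((\sum d)^{1/2})$. Put $\nu=\sum d(d-1)/\sum d$. A uniform pairing of the half-edges gives a simple graph with probability
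\begin{equation}\label{simple}
\exp(-\nu/2-\nu^2/4)+o(1);
\end{equation}
see \cite{Ja}.

\paragraph{The reflection map.}

\begin{lemma}\label{refl}
The map $\Gamma$ is $2$-Lipschitz for the supremum norm on each interval $[z,c]$. Suppose that $y=\zeta+\ell\ge0$, where $\ell(c)=0$ and $\ell$ changes only by finitely many upward jumps as $z$ decreases. Suppose also that $y(u)\le1/(nu^2)$ right after each jump level $u$. Then $0\le y-\Gamma\zeta\le1/(nz^2)$.
\end{lemma}

\begin{proof}
The first claim is clear from the definition. Put $k(z)=-\min\{0,\inf_{z'\ge z}\zeta(z')\}$, so that $y-\Gamma\zeta=\ell-k$. For $z'\ge z$ we have $\ell(z)\ge\ell(z')\ge-\zeta(z')$, so $\ell\ge k$. If $\ell(z)>0$, let $u\ge z$ be the level of its last jump. Then $\ell(z)=y(u)-\zeta(u)\le1/(nz^2)+k(z)$.
\end{proof}

\end{document}
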